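\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Hartree--Fock atoms with large excess charge]{Hartree--Fock atoms with arbitrarily large excess charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hartree--Fock equations, negative ions, ionization problem, natural constraint.}
\subjclass[2020]{81V45, 35Q40, 35J50.}

\begin{document}

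\begin{abstract}
We prove that the Hartree--Fock equations for $N$ electrons and one nucleus of charge $Z$ have orthonormal solutions with negative orbital energies whenever $N$ is large and
\[
N-Z\le c\log N,
\]
where $c>0$ is universal. Thus the bound $N\le Z+C$, proved by Solovej for minimizers, fails for critical points. We also show that every solution with non-positive orbital energies satisfies $N\le Z+o(Z)$. The solutions are obtained by minimization under a natural constraint, and loss of mass is ruled out by a Liouville-type theorem for orbitals of zero energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Hartree--Fock equations of an atom,
\begin{equation}\label{HF}
\begin{cases}
\displaystyle -\Delta\varphi_i-\frac{Z}{|x|}\varphi_i+\Big(\rho*\frac1{|x|}\Big)\varphi_i-\sum_{j=1}^N\Big((\overline{\varphi_j}\cdot\varphi_i)*\frac1{|x|}\Big)\varphi_j=\eps_i\varphi_i & \text{in $\R^3$},\\[2mm]
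\displaystyle \int_{\R^3}\overline{\varphi_i}\cdot\varphi_j=\delta_{ij} & i,j=1,\dots,N,
\end{cases}
\end{equation}
where $\rho=\sum_i|\varphi_i|^2$. The nuclear charge $Z>0$ and the number of electrons $N$ are given. The unknowns are the orbitals $\varphi_i\in H^1(\R^3,\C^2)$ and the orbital energies $\eps_i\in\R$.

Solutions of \eqref{HF} are the critical points of the Coulomb energy on the set of Slater determinants, and the $\eps_i$ are Lagrange multipliers. If $N<Z+1$, a distant electron is attracted by the rest of the atom. In this range there is a minimizer \cite{LiSi}, and there are infinitely many other solutions \cite{Lio,Lew}; see also \cite{JeJi}. Much less is known for negative ions. The work closest to ours is that of Hantsch \cite{Ha}, who reached $N=Z+1$, for even $N$ and for some further configurations, by minimizing restricted functionals. We know of no existence result for multiply charged anions, that is, for $N\ge Z+2$.\footnote{The introduction of \cite{Ha} attributes to \cite{CaLB} the existence of critical points for arbitrary $Z>0$. In view of the upper bound of \cite{LeLe}, this cannot be read as a statement on exact solutions of \eqref{HF}.}

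The ionization conjecture suggests that $N-Z$ should stay bounded. Solovej \cite{So} proved that a Hartree--Fock \emph{minimizer} exists only if $N\le Z+C$, with $C$ universal, and the recent preprint \cite{OAI} obtains such a bound for strictly bound ground states of the many-body Schr\"odinger operator. A stronger form of the conjecture asks that the bound for ground states hold for \emph{all} stationary states. It is stated for the Schr\"odinger operator and for the Hartree equation in \cite[Sections 2 and 3]{Nam}, following Lenzmann and Lewin \cite{LeLe}. In Hartree--Fock theory it is the question whether every solution of \eqref{HF} satisfies $N\le Z+C$. The known bounds for non-minimizing solutions are far weaker: Lieb's argument \cite{Li} gives $N<2Z+1$ when all $\eps_i\le0$, and \cite{LeLe} gives a bound of order $4Z$ in general.

Our main result shows that the answer is negative.

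\begin{theorem}\label{thm: main}
There exist $c>0$ and $N_0\in\mathbb N$ with the following property. If $N\ge N_0$ and $Z\ge N-c\log N$, then \eqref{HF} has at least $\frac14N^{1/8}$ solutions with radial density $\rho$ and with $\eps_i<0$ for every $i$. No two of them are related by rotations of space and spin and unitary mixing of the orbitals.
\end{theorem}

In particular, for each $k$, every sufficiently heavy atom has a $k$-fold negative ion solving \eqref{HF}. On the other hand, asymptotic neutrality does extend to non-minimizing solutions.

\begin{theorem}\label{thm: neutral}
Let us consider solutions of \eqref{HF} with $\eps_i\le0$ for every $i$.
\begin{itemize}
\item[($i$)] For every $\eta>0$ there exists $Z_\eta$ such that, if $Z\ge Z_\eta$, any such solution has $N\le(1+\eta)Z$.
\item[($ii$)] If $\rho$ is radial and $Z\ge1$, then $N\le Z+CZ^{7/9}$, with $C$ universal.
\end{itemize}
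\end{theorem}

\begin{remark}
Let $N_c(Z)$ be the largest $N$ for which \eqref{HF} has a solution with non-positive orbital energies. With a smaller $c>0$, the two theorems give
\[
c\log Z\le N_c(Z)-Z\le o(Z)\qquad\text{as $Z\to\infty$}.
\]
We do not know the true order of growth. Our proof needs a very large $N_0$, and it gives no information on eigenvalues of the many-body operator.
\end{remark}

Let us explain the proof of Theorem \ref{thm: main} and how it differs from earlier arguments. As in \cite{LiSi,Lio,Ha}, one relaxes the normalization to $\|\varphi_i\|_{L^2}\le1$. An orbital with negative multiplier has full mass, so the whole difficulty is to exclude $\eps_i=0$. In those papers this is done with trial functions placed far from the atom. For a multiply charged anion such functions see a repulsive potential and yield no contradiction.

We put almost all electrons in complete shells with one and the same large angular momentum $\ell$. By rotation invariance this is a natural constraint. Heuristically, the electrons then form a one-dimensional Fermi gas in the radial variable, which fills a ball of large radius $R\sim N/\ell^2$ with a sharp edge. A thin shell at this edge produces nearby an attractive exchange potential of order $(\log\ell)/R$, and this beats the repulsion $(N-Z)/R$ if $N-Z\ll\log\ell$. The trial functions should therefore be placed just outside the edge.

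To make this rigorous we must show that an orbital of zero energy is such a thin shell. Sturm theory is not available, because the radial Fock operator is non-local, and it is not even known that the occupied orbitals belong to its lowest eigenvalues (see \cite{Ha}). We use instead a Pohozaev-type identity whose weight depends on the unknown potential, together with the second variation of the energy.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: prel} collects estimates for the exchange operator. In Section \ref{sec: relax} we introduce the relaxed problem and state the Liouville-type theorem. Its proof takes Sections \ref{sec: density}, \ref{sec: conc} and \ref{sec: edge}. Theorems \ref{thm: main} and \ref{thm: neutral} are proved in Section \ref{sec: end}.

\section{Notation and preliminary estimates}\label{sec: prel}

Functions on $\R_+=(0,\infty)$ are complex valued. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R_+)$, and integrals without limits are taken over $\R_+$ until Section \ref{sec: end}. The letters $C,c$ denote universal positive constants, which may change from line to line. For $u\in H^1_0(\R_+)$ we recall the inequalities
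\begin{equation}\label{hardy}
\|u/r\|\le2\|u'\|,\qquad \sup|u|^2\le\|u\|\,\|u'\|.
\end{equation}
We set $r_>=\max\{r,s\}$, $r_<=\min\{r,s\}$, and
\begin{equation}\label{def D}
D(u):=\iint\frac{\overline{u(r)}u(s)}{r_>}\,dr\,ds=\int\Big|\int_0^ru\Big|^2\frac{dr}{r^2}.
\end{equation}

For an integer $k\ge0$, let $d_k=2k+1$ and let $P_k$ be the Legendre polynomial. The exchange kernel for angular momentum $k$ is
\begin{equation}\label{def kappa}
\kappa_k(r,s):=\frac{d_k}2\int_{-1}^1\frac{P_k(t)^2\,dt}{\sqrt{r^2+s^2-2rst}}=\sum_{j=0}^kw_{k,j}\frac{r_<^{2j}}{r_>^{2j+1}}.
\end{equation}
By Adams' formula \cite{Ad} for the integral of three Legendre polynomials,
\[
w_{k,j}=\frac{d_k}2\int_{-1}^1P_k^2P_{2j}=\frac{2k+1}{2k+2j+1}\,\frac{A_j^2A_{k-j}}{A_{k+j}},\qquad A_j:=4^{-j}\binom{2j}{j}.
\]
In particular $\kappa_0=1/r_>$, and $0\le\kappa_k\le\Lambda_k/r_>$ with $\Lambda_k:=\sum_jw_{k,j}$.

\begin{lemma}\label{lem: w}
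We have $w_{k,j}\ge\frac1{8(j+1)}$ for $0\le j\le k$, and $\Lambda_k\le C\log(k+2)$.
\end{lemma}

\begin{proof}
The sequence $A_j$ decreases, and $\frac12\le\sqrt{j+1}\,A_j\le1$. Hence
\[
\frac1{8(j+1)}\le\frac{A_j^2}2\le w_{k,j}\le\frac{2\sqrt{2k+1}}{(j+1)\sqrt{k-j+1}}.
\]
The terms with $j\le k/2$ add up to at most $C\log(k+2)$, and the others to at most $C$.
\end{proof}

\begin{lemma}\label{lem: K}
Let $0\le\gamma\le1$ be an operator of finite rank on $L^2(\R_+)$, and let $K$ be the operator with kernel $\kappa_k(r,s)\gamma(r,s)$. For $g\in H^1_0(\R_+)$ we have:
\begin{itemize}
\item[($i$)] $\langle g,Kg\rangle\ge0$, and $\|r^\alpha Kg\|\le2\Lambda_k\|r^{\alpha-1}g\|$ for $\alpha\in\{\frac12,\frac34\}$;
\item[($ii$)] if $g=0$ on $(0,R)$, then $\|Kg\|\le3\Lambda_k\|g\|/R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=2j+1-\alpha$ and $q=2j+\alpha$. Then $r^\alpha s^{1-\alpha}r_<^{2j}/r_>^{2j+1}=m_j(\log r-\log s)$, where $m_j(t)=e^{-pt}$ for $t\ge0$ and $m_j(t)=e^{qt}$ for $t\le0$. The Fourier transform of $m_j$ satisfies
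\[
\widehat m_j(\xi)=\frac{p+q}{(p+i\xi)(q-i\xi)},\qquad\frac1{2\pi}\int_\R|\widehat m_j|\le\frac{p+q}{2\sqrt{pq}}\le2,
\]
by the Cauchy--Schwarz inequality. Moreover $\widehat m_j>0$ if $\alpha=\frac12$. Since multiplication by $r^{i\xi}$ is unitary, ($i$) follows from
\[
r^\alpha Kr^{1-\alpha}=\sum_j\frac{w_{k,j}}{2\pi}\int_\R\widehat m_j(\xi)\,r^{i\xi}\gamma\,r^{-i\xi}\,d\xi.
\]
As for ($ii$), the case $\alpha=\frac12$ bounds the norm of $Kg$ in $L^2(R,\infty)$ by $2\Lambda_k\|g\|/R$. On $(0,R)$ we have $Kg=\sum_jw_{k,j}(r/R)^{2j}\gamma(R^{2j}s^{-2j-1}g)$, whose norm is at most $\Lambda_k\|g\|/R$.
\end{proof}

\section{A relaxed minimization problem}\label{sec: relax}

We fix an integer $\ell\ge1$, and write
\[
d:=2\ell+1,\qquad N=dM_\ell+M_0,\qquad0\le M_0<d.
\]
We use $M_\ell$ shells with angular momentum $\ell$ and spin up. The remaining $M_0$ electrons have angular momentum $0$ and spin down. Given radial orbitals $f_{k,i}\in H^1_0(\R_+)$, with $k\in\{0,\ell\}$ and $1\le i\le M_k$, we define
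\[
\gamma_k(r,s):=\sum_if_{k,i}(r)\overline{f_{k,i}(s)},\qquad\rho_k:=\sum_i|f_{k,i}|^2,\qquad n:=d\rho_\ell+\rho_0,
\]
and the restricted Hartree--Fock functional
\[
\cE:=\sum_{k,i}d_k\int\left(|f_{k,i}'|^2+\Big(\frac{k(k+1)}{r^2}-\frac Zr\Big)|f_{k,i}|^2\right)+\frac12D(n)-\sum_k\frac{d_k}2\iint\kappa_k|\gamma_k|^2.
\]
We also set
\begin{equation}\label{def S}
Q:=\int n-Z,\qquad S(r):=\int_r^\infty\Big(1-\frac rs\Big)n(s)\,ds.
\end{equation}
The function $S$ decreases from $\int n$ to $0$, and
\[
S'(r)=-\int_r^\infty\frac{n(s)}s\,ds,\qquad S''=\frac nr,\qquad-\frac Zr+\int\frac{n(s)}{r_>}\,ds=\frac{Q-S(r)}r.
\]
Denoting by $K_k$ the operator with kernel $\kappa_k\gamma_k$, we can write the radial Fock operators as
\[
H_k:=-\partial_r^2+\frac{k(k+1)}{r^2}+\frac{Q-S}r-K_k.
\]
They are understood as quadratic forms on $H^1_0(\R_+)$. The next statement is a special case of \cite[Theorem 3.1]{Ha}.

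\begin{proposition}\label{prop: Ha}
For every $Z>0$, the functional $\cE$ attains its minimum under the constraints
\[
\|f_{k,i}\|\le1,\qquad\langle f_{k,i},f_{k,j}\rangle=0\quad\text{for $i\ne j$}.
\]
A minimizer can be chosen so that $H_kf_{k,i}=\eps_{k,i}f_{k,i}$. If $f_{k,i}\ne0$, then $\eps_{k,i}\le0$, and if in addition $\eps_{k,i}<0$, then $\|f_{k,i}\|=1$.
\end{proposition}

We fix such a minimizer. By the equations, its orbitals belong to $C^2(\R_+)$.

\begin{definition}
An orbital $f=f_{k,i}$ is a \emph{zero mode} if $H_kf=0$. The case $f=0$ is included.
\end{definition}

If there is no zero mode, then all orbitals have norm $1$ and negative energy. In this case the $N$ functions
\begin{equation}\label{lift}
\frac{f_{\ell,i}(|x|)}{|x|}\,Y_{\ell m}\Big(\frac x{|x|}\Big)\binom10\quad(|m|\le\ell),\qquad\frac{f_{0,i}(|x|)}{\sqrt{4\pi}\,|x|}\binom01
\end{equation}
solve \eqref{HF}. Indeed, by the addition theorem for the spherical harmonics $Y_{\ell m}$, their density is $n(|x|)/(4\pi|x|^2)$. By Newton's theorem and the Funk--Hecke formula (see \cite[Proposition 4.1]{Ha}), the operator on the left of \eqref{HF} acts on their radial parts as $H_\ell$ and $H_0$, respectively.

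Theorem \ref{thm: main} will thus follow from a Liouville-type result.

\begin{theorem}\label{thm: liouville}
There exist $c_0>0$ and $d_*>0$ with the following property. Suppose that
\begin{equation}\label{hp}
d\ge d_*,\qquad d^8\le N\le d^9,\qquad Z\ge N-\log d.
\end{equation}
If the minimizer has a zero mode, then $Q\ge c_0\log d$.
\end{theorem}

Minimality enters the proof through the second variation, which was used in related ways in \cite{Lio,BLLS,Ha}. For us the term on the left of \eqref{stab} is essential.

\begin{lemma}\label{lem: stab}
Let $f=f_{k,i}$ be a zero mode, and let $U(r):=\int\kappa_k(r,s)|f(s)|^2\,ds$. If $g\in H^1_0(\R_+)$ is orthogonal to $f_{k,1},\dots,f_{k,M_k}$, then
\begin{equation}\label{stab}
\int U|g|^2\le\langle g,H_kg\rangle+d_kD(\bar gf).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|g\|=1$. Replacing $f$ by $\sqrt{1-t^2}\,f+te^{i\theta}g$ preserves the constraints. If $\delta$ is the resulting change of $\gamma_k$, and $\rho_\delta(r)=\delta(r,r)$, the energy changes by
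\[
d_k\operatorname{Tr}(H_k\delta)+\frac{d_k^2}2D(\rho_\delta)-\frac{d_k}2\iint\kappa_k|\delta|^2\ge0.
\]
Since $H_kf=0$, the trace equals $t^2\langle g,H_kg\rangle$. Furthermore
\[
\delta(r,s)=t\big(e^{i\theta}g(r)\overline{f(s)}+e^{-i\theta}f(r)\overline{g(s)}\big)+O(t^2).
\]
Up to $O(t^3)$, the averages over $\theta$ of $D(\rho_\delta)$ and $\iint\kappa_k|\delta|^2$ are $2t^2D(\bar gf)$ and $2t^2\int U|g|^2$. We divide by $d_kt^2$ and let $t\to0$.
\end{proof}

Trial functions at infinity give the following classical consequence.

\begin{lemma}\label{lem: Q}
If there is a zero mode, then $Q\ge0$.
\end{lemma}

\begin{proof}
Suppose that $Q<0$. We fix a subspace of $C^\infty_c(1,2)$ of dimension $N+1$ and dilate it to $(a,2a)$. The dilated space contains some $g$ with $\|g\|=1$ which is orthogonal to all orbitals. As $a\to\infty$, since $S\ge0$ and $K_k\ge0$,
\[
\langle g,H_kg\rangle\le\frac Q{2a}+O(a^{-2}),\qquad D(\bar gf)\le\frac1a\int_a^\infty|f|^2=o(a^{-1}).
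\]
This contradicts \eqref{stab}.
\end{proof}

\section{A pointwise bound for the density}\label{sec: density}

In Sections \ref{sec: density}--\ref{sec: edge} we assume \eqref{hp} and the existence of a zero mode $f$. The universal constant $d_*$ will be increased finitely many times without mention. By Lemma \ref{lem: Q} we have $Z\le\int n\le N\le Z+\log d$, and hence
\begin{equation}\label{small Q}
0\le Q\le\log d,\qquad\|f_{\ell,i}\|^2\ge1-\frac{\log d}d\ge\frac12\quad\text{for every $i$}.
\end{equation}
We shall use the weight
\[
W:=S+d^3,
\]
which is convex and non-increasing, and satisfies $d^3\le W\le2N$.

\begin{lemma}\label{lem: density}
For $k\in\{0,\ell\}$ we have $\rho_k\le C\sqrt{W/r}$ on $\R_+$.
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, and let $T:=\sum_i\|(\chi f_{k,i})'\|^2$. We test the equation for $f_{k,i}$ with $\chi^2f_{k,i}$, take real parts and sum over $i$. The exchange term is
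\[
\iint\chi(r)^2\kappa_k|\gamma_k|^2\le\Lambda_k\int\frac{\chi^2\rho_k}r,
\]
because $\int|\gamma_k(r,s)|^2ds\le\rho_k(r)$. The multipliers are non-positive, $Q\ge0$ and $\Lambda_k\le d^3$, so that
\begin{equation}\label{T upper}
T\le\int\Big(|\chi'|^2+\chi^2\frac Ws\Big)\rho_k\,ds.
\end{equation}
Next, following Eden and Foias \cite{EdFo}, we fix $r$ and choose a unit vector $(c_i)$ with $|\sum_ic_if_{k,i}(r)|^2=\rho_k(r)$. The function $u=\chi\sum_ic_if_{k,i}$ has $\|u\|\le1$ and $\|u'\|^2\le T$. Therefore \eqref{hardy} gives
\begin{equation}\label{T lower}
\rho_k(r)^2\le T\qquad\text{if $\chi(r)=1$}.
\end{equation}

Let $\lambda(r):=\sqrt{r/W(r)}$ and $B:=\max_k\sup_r\lambda(r)\rho_k(r)$. We apply \eqref{T upper} and \eqref{T lower} with $\chi(s)=(1-|s-r|/h)_+$. The choice $h=r/2$ shows that $\rho_k(r)=O(r^{-1/2})$ at infinity, so $B<\infty$. Since $n\le2dB\sqrt{W/r}$ and $W$ is non-increasing, we have $|W'|\le4dB\sqrt{W/r}$, whence
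\begin{equation}\label{sqrt W}
\big|\sqrt{W(s)}-\sqrt{W(r)}\big|\le4dB\,\big|\sqrt s-\sqrt r\big|.
\end{equation}

Now we write $\lambda=\lambda(r)$, and choose $h=\lambda\min\{1,d/B\}$. Let $I=(r-h,r+h)\cap\R_+$. For $s\in I$, the right hand side of \eqref{sqrt W} is at most
\[
\frac{4dBh}{\sqrt r}\le\frac{4d^2}{\sqrt{W(r)}}\le\sqrt{W(r)}.
\]
Thus $W\le4W(r)$ on $I$, and
\[
\int_I\rho_k\le2B\sqrt{W(r)}\int_I\frac{ds}{\sqrt s}\le\frac{8Bh}\lambda.
\]
If $s\in I$ and $s\ge r/2$, then $W(s)/s\le8\lambda^{-2}$. If $s\in I$ and $s<r/2$, then $r<2h\le2\lambda$, so that $W(r)=r\lambda^{-2}<2/\lambda$ and $W(s)/s\le8/(\lambda s)$. In both cases
\[
\frac{W(s)}s\le\frac1{8s^2}+\frac{128}{\lambda^2}.
\]
By \eqref{T upper} and Hardy's inequality, $T\le\frac12T+129h^{-2}\int_I\rho_k$. With \eqref{T lower} we obtain
\[
\lambda^2\rho_k(r)^2\le CB\lambda/h=CB\max\{1,B/d\}.
\]
Taking the supremum, $B\le C\max\{1,B/d\}$. For $d>C$ this forces $B\le C$.
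\end{proof}

\begin{lemma}\label{lem: W}
On $\R_+$ we have
\begin{equation}\label{W der}
0\le W''\le Cd\,W^{1/2}r^{-3/2},\qquad|W'|\le Cd\,W^{1/2}r^{-1/2},\qquad|W'|^2\le Cd\,W^{3/2}r^{-3/2}.
\end{equation}
Moreover, $W\ge N/2$ on $(0,d^5]$.
\end{lemma}

\begin{proof}
The first estimate follows from $W''=n/r$ and Lemma \ref{lem: density}, and the second by integration. For the third,
\[
|W'(r)|^2=2\int_r^\infty|W'|W''\le Cd\,r^{-3/2}\int_r^\infty|W'|W^{1/2}\le Cd\,r^{-3/2}W(r)^{3/2}.
\]
Finally $W(0)\ge Z+d^3\ge N$. For $r\le d^5$, \eqref{sqrt W} gives $\sqrt{W(r)}\ge\sqrt N-Cd^{7/2}$, and $\sqrt N\ge d^4$.
\end{proof}

\begin{lemma}\label{lem: not s}
No orbital $f_{0,i}$ is a zero mode.
\end{lemma}

\begin{proof}
For $k=0$, the Cauchy--Schwarz inequality gives $D(\bar gf)\le\int U|g|^2$. So, if $f_{0,i}$ were a zero mode, \eqref{stab} would imply $\langle g,H_0g\rangle\ge0$ for every $g$ orthogonal to $f_{0,1},\dots,f_{0,M_0}$. Since $M_0<d$, there is such a $g\ne0$ in the span of $\mathbf 1_{(0,1)}\sin(j\pi r)$, $1\le j\le d$. By Lemma \ref{lem: W} we have $(S-Q)/r\ge N/4$ on $(0,1)$. Hence $\langle g,H_0g\rangle\le(\pi^2d^2-N/4)\|g\|^2<0$, a contradiction.
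\end{proof}

\section{A weighted Pohozaev identity for the zero mode}\label{sec: conc}

By Lemma \ref{lem: not s}, the zero mode $f$ is one of the $f_{\ell,i}$, and $\frac12\le\|f\|^2\le1$. We drop the index $\ell$ from $H$, $K$, $\kappa$, $\Lambda$, and put $L:=\ell(\ell+1)$. Then $\Lambda\le C\log d$, and
\begin{equation}\label{ode}
f''+Vf=-Kf,\qquad V:=\frac{W-W_*}r-\frac L{r^2},\qquad W_*:=d^3+Q\le2d^3.
\end{equation}
Our aim is to show that most of the mass of $f$ lies where $S/r\le C\log^2d$. We set
\[
X:=\int r^{-1/2}|f|^2,
\]
and note that $\|r^{3/4}Kf\|\le2\Lambda X^{1/2}$ by Lemma \ref{lem: K}.

\begin{lemma}\label{lem: aux}
We have $\displaystyle\int\frac{r^{1/2}}W\Big(|f'|^2+\frac{|f|^2}{r^2}\Big)\le CX$.
\end{lemma}

\begin{proof}
Let $\omega=\min\{r^{1/2}/W,t\}$ with $t>0$. By \eqref{W der}, $|\omega'|\le\omega\big(\frac1{2r}+\frac{Cd}{\sqrt{rW}}\big)$, and $\omega f\in H^1_0(\R_+)$. Testing \eqref{ode} with $\omega f$ we find
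\[
\int\omega\Big(|f'|^2+L\frac{|f|^2}{r^2}\Big)\le X+\int|\omega'||f||f'|+\|r^{-3/4}\omega f\|\,\|r^{3/4}Kf\|.
\]
The last term is at most $2\Lambda d^{-3}X$, while
\[
\int|\omega'||f||f'|\le\frac12\int\omega|f'|^2+\frac14\int\omega\frac{|f|^2}{r^2}+Cd^{-4}X.
\]
As $L\ge2$, the claim follows on letting $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem: poho}
There is a universal $C_1>0$ such that $\displaystyle\int\frac{\sqrt W}r|f|^2\le C_1X\log d$.
\end{lemma}

\begin{proof}
Let $b:=W^{-1/2}$ and $\beta:=-\frac b2-rb'$, and let
\[
G:=rb\big(|f'|^2+V|f|^2\big)+\beta\re(\bar ff'),\qquad e:=b|f'|^2+\Big(\frac1{rb}+\frac{Lb}{r^2}\Big)|f|^2.
\]
The leading part of $G$ is $\sqrt r$ times the adiabatic invariant of the Liouville--Green approximation, see \cite[Chapter 6]{Ol}. We differentiate $G$ and use \eqref{ode}. The coefficient of $|f'|^2$ is $(rb)'+\beta=b/2$. The coefficient of $|f|^2$ is $(r^2b^2V)'/(rb)-bV/2$, where $r^2b^2V=r-W_*rb^2-Lb^2$. This gives
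\begin{equation}\label{G'}
G'=\frac e2-\frac{2Lb'}r|f|^2+\beta'\re(\bar ff')-W_*\Big(\frac b{2r}+2b'\Big)|f|^2-\re\big((2rb\bar f'+\beta\bar f)Kf\big).
\end{equation}
We estimate the terms following $e/2$.

By \eqref{W der},
\begin{equation}\label{b der}
|b'|+r|b''|+|\beta'|\le\frac{Cd}{W\sqrt r},\qquad0\le b'\le\frac{Cd^{1/2}}{W^{3/4}r^{3/4}}.
\end{equation}
Since $e\ge2\sqrt L\,r^{-3/2}|f|^2$ and $e\ge2r^{-1/2}|f||f'|$, we deduce that
\[
\frac{2Lb'}r|f|^2+|\beta'||f||f'|\le\frac{Cd^2}We\le\frac Cde.
\]

For the term containing $W_*$ we distinguish two regions. If $r\le d^5$, then $W\ge d^8/2$, and
\[
W_*\Big(\frac b{2r}+2b'\Big)|f|^2\le C\Big(\frac{d^3}W+\frac{d^4\sqrt r}{W^{3/2}}\Big)\frac{|f|^2}{rb}\le\frac Cde.
\]
If $r\ge d^5$, we use $W\ge d^3$ and the second estimate in \eqref{b der}:
\[
W_*\Big(\frac b{2r}+2b'\Big)\le C\Big(\frac{d^{3/2}}r+\frac{d^{5/4}}{r^{3/4}}\Big)\le\frac C{\sqrt r}.
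\]

Finally, Lemma \ref{lem: aux} and \eqref{b der} give
\[
\|r^{-3/4}(2rbf'+\beta f)\|\le2\|r^{1/4}bf'\|+\|r^{-3/4}bf\|+\|r^{1/4}b'f\|\le CX^{1/2}.
\]
Hence the last term of \eqref{G'} has $L^1$-norm at most $C\Lambda X$.

By Hardy's inequality, $e$ and $G/r$ are integrable on $\R_+$. So $G'$ is integrable, and $G$ tends to zero along sequences converging to $0$ and to $\infty$. It follows that $\int G'=0$, and the above estimates yield $\frac14\int e\le C(1+\Lambda)X$. Since $e\ge\sqrt W|f|^2/r$, the proof is complete.
\end{proof}

\begin{proposition}\label{prop: R}
There exists $R>d^5$ such that
\[
S(R)\le CR\log^2d,\qquad\int_R^\infty|f|^2\ge\frac37,\qquad\int\frac{|f|^2}r\le\frac2R.
\]
\end{proposition}

\begin{proof}
We define $R$ by $\sqrt{W(R)/R}=8C_1\log d$. This is possible because $W/r$ decreases from $\infty$ to $0$, and $R>d^5$ because $W/r\ge d^3/2$ on $(0,d^5]$. Since $W\ge W(R)$ on $(0,R)$, Lemma \ref{lem: poho} gives
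\[
\int_0^R\frac{|f|^2}{\sqrt r}\le\sqrt R\int_0^R\frac{|f|^2}r\le\frac X8.
\]
Therefore $X\le\frac87R^{-1/2}\|f\|^2$, and
\[
\int_0^R|f|^2\le R\int_0^R\frac{|f|^2}r\le\frac17\|f\|^2.
\]
The claims follow from $\frac12\le\|f\|^2\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm: liouville}}\label{sec: edge}

We now show that the atom has a sharp edge just beyond $R$. Let $U$ be as in Lemma \ref{lem: stab}, and let
\[
\sigma:=d^{-1/4},\qquad h:=\sigma R.
\]
If $a\in[R,2R]$ and $s\ge a+h$, then $1-a/s\ge\sigma/3$. Hence, by \eqref{def S},
\begin{equation}\label{tail}
\int_{a+h}^\infty n\le\frac{3S(a)}\sigma.
\end{equation}

\begin{lemma}\label{lem: step}
For every $a\in[R,2R]$ there exists $a'\in[a+h,a+2h]$ such that
\[
S(a')+a'U(a')\le Q+\frac{S(a)+1}2.
\]
\end{lemma}

\begin{proof}
Let $y:=S(a)$ and $I:=[a+h,a+2h]\subset[R,3R]$. We fix $\zeta\in C^\infty_c(0,1)$ with $\|\zeta\|=1$, and consider
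\[
g_j(r):=\frac1{\sqrt h}\,\zeta\Big(\frac{r-a-h}h\Big)e^{2\pi ijr/h},\qquad1\le j\le J:=\big\lceil\sigma^2\sqrt{R(y+1)}\,\big\rceil.
\]
Since $R>d^5$, we have $J\ge\sigma^2\sqrt R\ge d^2$. Moreover $\|g_j\|=1$, and
\begin{equation}\label{g''}
\|g_j''\|\le\frac{CJ^2}{h^2}\le\frac{C\sigma^2(y+1)}R,\qquad\sum_j|\langle g_j,u\rangle|^2\le C\int_I|u|^2\quad\text{for $u\in L^2(\R_+)$},
\end{equation}
the latter by Bessel's inequality.

Let $\Pi$ be the orthogonal projection onto the span of the $f_{\ell,i}$, and let $\tilde g_j:=(1-\Pi)g_j$. By \eqref{small Q}, \eqref{g''} and \eqref{tail},
\[
\sum_j\|\Pi g_j\|^2\le2\sum_{i,j}|\langle g_j,f_{\ell,i}\rangle|^2\le\frac Cd\int_In\le\frac{Cy}{\sigma d}.
\]
By \eqref{def D}, \eqref{g''} and Proposition \ref{prop: R},
\[
\sum_jD\big(\overline{\tilde g_j}f\big)=\int\sum_j\big|\big\langle g_j,(1-\Pi)(\mathbf 1_{(0,r)}f)\big\rangle\big|^2\frac{dr}{r^2}\le C\int\frac{|f|^2}r\le\frac CR.
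\]
We pick an index $j$ for which both summands are at most three times their averages, and write $g=g_j$, $\tilde g=\tilde g_j$. Using $\sigma^4d=1$ and $y\le S(R)\le CR\log^2d$, we obtain
\begin{equation}\label{good g}
\|\Pi g\|^2\le\frac{Cy}{\sigma dJ}\le C\sigma\sqrt{\frac yR}\le C\sigma\log d,\qquad d\,D\big(\overline{\tilde g}f\big)\le\frac{Cd}{JR}\le\frac C{dR}.
\end{equation}

We apply \eqref{stab} to $\tilde g$. The range of $\Pi$ is invariant under $H$, so that
\[
\langle\tilde g,H\tilde g\rangle=\langle\tilde g,Hg\rangle\le\langle g,Hg\rangle+\|\Pi g\|\,\|Hg\|.
\]
Since $0\le S\le y$ on $I$, \eqref{small Q}, \eqref{g''} and Lemma \ref{lem: K} give $\|Hg\|\le C(y+\log d)/R$. Furthermore $0\le U\le\Lambda\int|f|^2/r\le2\Lambda/R$, whence
\[
\int U|\tilde g|^2\ge\int U|g|^2-\frac{4\Lambda}R\|\Pi g\|.
\]
Recalling that $K\ge0$ and $L/R^2\le d^{-3}/R$, we infer from \eqref{g''} and \eqref{good g} that
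\[
\int\Big(U+\frac{S-Q}r\Big)|g|^2\le\frac CR\Big(\sigma^2(y+1)+\sqrt{\sigma\log d}\,(y+\log d)+\frac1d\Big)\le\frac{y+1}{6R}.
\]
Thus $U+(S-Q)/r\le(y+1)/(6R)$ at some point $a'\in I$. It remains to multiply by $a'\le3R$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: liouville}]
Let $m:=\lceil\log_2N\rceil\le C\log d$. Starting from $a_0=R$, we define $a_1,\dots,a_{m+1}$ by applying Lemma \ref{lem: step} repeatedly. This is allowed, since at every step
\[
a_i\le R\big(1+2(m+1)\sigma\big)\le R(1+d^{-1/5})\le2R.
\]
As $U\ge0$, we have $S(a_{i+1})-(2Q+1)\le\frac12\big(S(a_i)-(2Q+1)\big)$. Together with $S(a_0)\le N$, this gives $S(a_m)\le2Q+2$. For $r_*:=a_{m+1}$, Lemma \ref{lem: step} and \eqref{tail} then yield
\begin{equation}\label{upper U}
r_*U(r_*)\le2Q+\frac32,\qquad\int_{r_*}^\infty|f|^2\le\frac1d\int_{a_m+h}^\infty n\le\frac{3(2Q+2)}{\sigma d}\le\frac17.
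\end{equation}
By Proposition \ref{prop: R}, it follows that $\int_R^{r_*}|f|^2\ge\frac27$.

For $s\in[R,r_*]$ and $j\le d^{1/5}$ we have $(s/r_*)^{2j}\ge e^{-2}$. By \eqref{def kappa} and Lemma \ref{lem: w},
\[
r_*U(r_*)\ge\frac2{7e^2}\sum_{0\le j\le d^{1/5}}\frac1{8(j+1)}\ge\frac{\log d}{140\,e^2}.
\]
Comparing with \eqref{upper U}, we conclude that $Q\ge c_0\log d$.
\end{proof}

\section{Proofs of the main results}\label{sec: end}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $c=\frac1{10}\min\{1,c_0\}$, and let $d=2\ell+1$ be any odd integer with $N^{1/9}\le d\le N^{1/8}$. For large $N$ there are at least $\frac14N^{1/8}$ such integers, and all of them exceed $d_*$. We have
\[
N-Z\le c\log N<\min\{1,c_0\}\log d.
\]
Hence \eqref{hp} holds, and the minimizer of Proposition \ref{prop: Ha} has $Q\le N-Z<c_0\log d$. By Theorem \ref{thm: liouville} it has no zero mode. So \eqref{lift} solves \eqref{HF}, with radial density and negative orbital energies. The integer $\ell$ is the largest angular momentum occurring in the span of the orbitals, and therefore different values of $\ell$ give inequivalent solutions.
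\end{proof}

\begin{remark}
The proofs of Lemmas \ref{lem: density} and \ref{lem: W} use the zero mode only through $Q\ge0$. They therefore apply to the above solutions when $Z\le N$, and give $S(d^5)\ge N/4$. Thus at least a quarter of the electrons lie outside the ball of radius $N^{5/9}$.
\end{remark}

We turn to Theorem \ref{thm: neutral}. Its part ($i$) rests on the compactness and potential-theoretic argument which Lieb, Sigal, Simon and Thirring \cite{LSST} devised for many-body ground states. The next lemma takes the place of minimality.

\begin{lemma}\label{lem: agmon}
Consider a solution of \eqref{HF} with all $\eps_i\le0$ and $Z\le N$.
\begin{itemize}
\item[($i$)] Let $\delta(x)$ be a positive constant or a positive multiple of $|x|$. For every bounded Lipschitz function $\chi:\R^3\to\R$,
\begin{equation}\label{agmon}
\int_{\R^3}\chi^2\rho\left(\int_{\R^3}\frac{\rho(y)\,dy}{\max\{|x-y|,\delta(x)\}}-\frac1{\delta(x)}-\frac Z{|x|}\right)dx\le\int_{\R^3}|\nabla\chi|^2\rho.
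\end{equation}
\item[($ii$)] If $\int_{|x|\le R}\rho\ge N/2$, then $R\ge cN^{-1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma(x,y)$ be the squared Hilbert--Schmidt norm of the $2\times2$ matrix $\sum_i\varphi_i(x)\varphi_i(y)^*$. Then $0\le\Gamma(x,y)\le\rho(x)\rho(y)$ and $\int_{\R^3}\Gamma(x,y)\,dy=\rho(x)$. Testing \eqref{HF} with $\chi^2\varphi_i$ and summing, we get
\[
\sum_i\int_{\R^3}|\nabla(\chi\varphi_i)|^2+\iint_{\R^3\times\R^3}\chi(x)^2\,\frac{\rho(x)\rho(y)-\Gamma(x,y)}{|x-y|}\le\int_{\R^3}\Big(|\nabla\chi|^2+\frac{Z\chi^2}{|x|}\Big)\rho.
\]
Since the numerator is non-negative, we may replace $|x-y|$ by $\max\{|x-y|,\delta(x)\}$. This proves ($i$).

The choice $\chi=1$ gives $T:=\sum_i\int_{\R^3}|\nabla\varphi_i|^2\le Z\int_{\R^3}\rho/|x|$. By H\"older's inequality and the Lieb--Thirring inequality $\int_{\R^3}\rho^{5/3}\le CT$ \cite{LiTh},
\[
\int_{\R^3}\frac\rho{|x|}\le\inf_{t>0}\Big(Ct^{1/5}T^{3/5}+\frac Nt\Big)\le CT^{1/2}N^{1/6}.
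\]
Hence $\int_{\R^3}\rho/|x|\le CZN^{1/3}\le CN^{4/3}$, which implies ($ii$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: neutral}]
($i$) If the statement fails, there is a sequence of solutions with $N_j\to\infty$ and $z_j:=Z_j/N_j\to z<1$. We fix $\tau>0$ with $z<1-3\tau$, and choose $R_j$ so that $\int_{|x|\le R_j}\rho_j=(1-\tau)N_j$. By Lemma \ref{lem: agmon}, $N_jR_j\to\infty$, and the probability measures $d\mu_j=N_j^{-1}R_j^3\rho_j(R_jx)\,dx$ satisfy
\begin{equation}\label{agmon2}
\int_{\R^3}\chi^2\left(\int_{\R^3}\frac{d\mu_j(y)}{\max\{|x-y|,\delta\}}-\frac1{N_j\delta}-\frac{z_j}{|x|}\right)d\mu_j\le\frac{\sup|\nabla\chi|^2}{N_jR_j}.
\end{equation}

First we take $\delta=|x|$. For $|x|\ge1/\tau$ the inner integral is at least $(1-\tau)/(|x|+1)\ge(1-2\tau)/|x|$. So the bracket is at least $\tau/|x|$ there, if $j$ is large. With $\chi=\min\{(|x|-1/\tau)_+,t\}$ and $t\to\infty$, we see that $\mu_j(\{|x|\ge2/\tau\})\to0$. Along a subsequence, $\mu_j$ therefore converges weakly to a probability measure $\mu$ with compact support, and $\mu(\{|x|\ge1\})\ge\tau$.

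Next we claim that
\begin{equation}\label{pot}
\mu*\frac1{|x|}\le\frac z{|x|}\qquad\text{on $\supp\mu\setminus\{0\}$}.
\end{equation}
Suppose that the inequality fails at a point $x_0\ne0$. By monotone convergence, it still fails if the Coulomb kernel is truncated at a small constant $\delta$. The truncated potentials of $\mu_j$ converge locally uniformly. Hence, for large $j$, the bracket in \eqref{agmon2} is bounded below by a positive constant in a fixed neighborhood of $x_0$. Taking $\chi$ supported there, we find $x_0\notin\supp\mu$. This proves \eqref{pot}.

Let $m_0=\mu(\{0\})$. For $t\in(0,1]$, let $\mu^t\ne0$ be the restriction of $\mu$ to $\{|x|\ge t\}$, and let $\nu$ be the image of $|x|^{-1}\mu^t$ under the inversion $x\mapsto x^*=x/|x|^2$. By \eqref{pot},
\[
\Big(\nu*\frac1{|\cdot|}\Big)(x^*)=|x|\Big(\mu^t*\frac1{|\cdot|}\Big)(x)\le z-m_0\qquad\text{for $x^*\in\supp\nu$}.
\]
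By the Maria--Frostman maximum principle \cite[Theorem 1.10]{La}, an upper bound for the Newtonian potential of a positive measure on its compact support holds in all of $\R^3$. At the origin we obtain $\mu^t(\R^3)\le z-m_0$. As $t\to0$ this gives $1\le z$, a contradiction.

\smallskip

($ii$) We may assume that $Q:=N-Z\ge4\sqrt N$. Let $n=4\pi r^2\rho$, let $S$ be given by \eqref{def S}, and take $\delta=r/\sqrt N\le r/2$, where $r=|x|$. If $y$ is uniformly distributed on the sphere of radius $s$, then $t=|x-y|$ has density $t/(2rs)$ on its range, and $t<\delta$ requires $s\ge r/2$. So the truncation in \eqref{agmon} lowers the potential by at most $N\delta/r^2$, and the bracket there is at least
\[
\frac{Q-2\sqrt N-S}r\ge\frac{Q/2-S}r.
\]
We choose $R$ with $S(R)=Q/4$. With $\chi=\min\{(r-R)_+,t\}$ and $t\to\infty$, \eqref{agmon} gives $\int_R^\infty(r-R)^2n/r\le4N/Q$. By the Cauchy--Schwarz inequality,
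\[
\frac{Q^2}{16}=\Big(\int_R^\infty(r-R)\frac nr\Big)^2\le\frac{4N}Q\cdot\frac NR.
\]
On the other hand $\int_{2R}^\infty n\le2S(R)\le N/2$, so $R\ge cN^{-1/3}$ by Lemma \ref{lem: agmon}. Therefore $N-Z\le CN^{7/9}$. For $Z\ge1$ this implies first $N\le CZ$, and then the claim.
\end{proof}

\end{document}
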